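\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\let\Re\undefined\DeclareMathOperator{\Re}{Re}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\begin{document}

\title[Schr\"odinger Operators With No Bound States: A Short Proof]
{A Short Proof of Absolute Continuity for\\
Half-line Schr\"odinger Operators\\ With No Bound States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik and Killip proved that a discrete half-line Schr\"odinger
operator with finitely many bound states has no embedded singular
spectrum, and that the same holds in the continuum when both
$-\Delta+V$ and $-\Delta-V$ have finitely many bound states. We give
one elementary proof of these results. It uses no subordinacy theory,
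Hausdorff dimension, or maximal inequality. It also shows that, locally
away from the thresholds and the centre of the band, the spectral
measure of any Borel set $B$ is $O(|B|^{1-1/\sqrt2})$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operator
\[
[h_V\psi](n)=\psi(n+1)+\psi(n-1)+V(n)\psi(n)
\]
on $\ell^2(\Z^+)$, $\Z^+=\{1,2,\ldots\}$, and its continuum counterpart
\[
[H_V\psi](x)=-\psi''(x)+V(x)\psi(x)
\]
on $L^2([0,\infty))$. Both carry the Dirichlet condition $\psi(0)=0$.
Potentials are real, and in the continuum they belong to
$\ell^\infty(L^2)$, meaning that $\sup_n\int_n^{n+1}V^2<\infty$.

For $V\equiv0$ the spectra are $[-2,2]$ and $[0,\infty)$, and they are
purely absolutely continuous. Damanik and Killip \cite{dk} discovered
that a potential cannot change this spectral type without creating a
good deal of spectrum elsewhere. Our aim is a short proof of their
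results. The discrete one is the following.

\begin{theorem}\label{T:disc}
Suppose the spectrum of $h_V$ has only finitely many points outside
$[-2,2]$. Then on $[-2,2]$ the spectral measure of $h_V$ has the same
null sets as Lebesgue measure. In particular, if
$\sigma(h_V)\subseteq[-2,2]$, then $h_V$ has purely absolutely
continuous spectrum.
\end{theorem}

The map $\psi(n)\mapsto(-1)^n\psi(n)$ conjugates $h_{-V}$ to $-h_V$, so
this hypothesis restricts both $V$ and $-V$. In the continuum the two
restrictions must be imposed separately.

\begin{theorem}\label{T:cont}
Suppose $V\in\ell^\infty(L^2)$ and the spectra of $H_V$ and $H_{-V}$
have only finitely many points below zero. Then on $[0,\infty)$ the
spectral measures of both operators have the same null sets as Lebesgue
measure. In particular, if neither operator has negative spectrum, then
both are purely absolutely continuous with spectrum $[0,\infty)$.
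\end{theorem}

These two statements comprise Theorems 1--4 of \cite{dk}, including the
assertions made there about the essential support of the absolutely
continuous spectrum. We deduce them from a quantitative estimate, which
does not seem to have been noted before. Here $|B|$ is the Lebesgue
measure of $B$.

\begin{theorem}\label{T:quant}
Let $\mu$ be the spectral measure of $h_V$ or $H_V$, under the
hypothesis of Theorem~\ref{T:disc} or~\ref{T:cont}, respectively. Let
$K$ be a compact subset of $(-2,0)\cup(0,2)$ or of $(0,\infty)$,
respectively. There is a constant $C$ such that
\[
\mu(B)\le C\,|B|^{1-1/\sqrt2}\qquad\text{for every Borel set }B\subseteq K.
\]
\end{theorem}

The proof in \cite{dk} first estimates the potential by means of
Verblunsky coefficients and then follows a strategy of Remling
\cite{r}. Power-law bounds on solutions and the Jitomirskaya--Last form
\cite{jl} of subordinacy theory \cite{gp} show that $\mu$ does not
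charge sets of Hausdorff dimension zero. A Salem--Zygmund maximal
inequality, a capacity argument, and subordinacy theory again show that
the singular part of $\mu$ lives on such a set. The two settings are
treated separately, and bound states are accommodated afterwards by
truncation. The whole-line version \cite{dks} rests on the same
ingredients. Kiselev \cite{k} and Damanik \cite{d} exclude singular
continuous spectrum under Coulomb-type decay with an arbitrary
constant; their arguments, too, pass through zero-dimensionality of the
singular part.

We instead compare two bounds on one quantity. Let $Z(x,k)$ be a complex
amplitude of the generalized eigenfunction at energy $2\cos k$ or $k^2$,
and regard $\mu$ as a measure in $k$. For large integers $N$ we show
\begin{equation}\label{E:two}
|Z(N,k)|^2\gtrsim N^{-1/\sqrt2}
\qquad\text{and}\qquad
\int_B|Z(N,k)|^2\,d\mu(k)\lesssim|B|+\frac1N .
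\end{equation}
If $|B|=0$, these give $\mu(B)\lesssim N^{1/\sqrt2-1}\to0$. When $B$ is
an interval, the second bound comes from Bessel's inequality with a
single test function. It extends to all Borel sets because
$Z(2N,\cdot)-Z(N,\cdot)$ has norm $O(N^{-1/2})$ in $L^2(d\mu)$. We
therefore never need to identify the energies at which solutions are
bounded.

The new step is the second bound in \eqref{E:two} and the use made of
it. Its model is the classical fact that, for a Szeg\H{o} measure on the
unit circle, the reversed orthonormal polynomials converge in $L^2$ of
that measure to a function which its singular part does not see
\cite[\S2.4]{opuc}. Its proof borrows Gallagher's derivation of the
large sieve \cite{g} and an integration by parts from Kiselev, Last, and
Simon \cite[\S3]{kls} that is also used in \cite{dk}. The variables of
Section~\ref{S:2}, their estimates, and the exponent $1/\sqrt2$ are in
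substance due to Damanik and Killip; we give direct proofs of what we
need. We do not recover their finer information on $V$, or their
criteria for general decaying potentials.

Only three standard facts are quoted. To state them, we embed each
operator in a family that agrees with it at $\vartheta=0$. In the
discrete case we add $\vartheta\in\R$ to $V(1)$, and $\psi(\cdot,E)$ is
the solution of the resulting eigenvalue equation with $\psi(0)=0$,
$\psi(1)=1$. In the continuum we impose the boundary condition satisfied
by the solution $\psi(\cdot,E)$ with $\psi(0)=\sin\vartheta$,
$\psi'(0)=\cos\vartheta$, where $0\le\vartheta<\pi$.

\begin{itemize}
\item[(A)] \emph{Eigenfunction expansion} \cite{t,w}. There is a locally
finite measure $\mu_\vartheta$, the spectral measure, such that
$g\mapsto\sum g(n)\psi(n,E)$, respectively
$g\mapsto\int g(x)\psi(x,E)\,dx$, extends to a unitary map onto
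$L^2(d\mu_\vartheta)$ that turns the operator into multiplication
by~$E$.
\item[(B)] \emph{Oscillation theory} \cite{t,w}. If $h_V$ has finite
spectrum above $2$, or $H_V$ has finite spectrum below $0$, then the
Dirichlet solution at that threshold is eventually non-zero and of one
sign.
\item[(C)] \emph{Spectral averaging} \cite{gm,s}. The absolutely
continuous parts of the measures $\mu_\vartheta$ are mutually
equivalent, and $\int\mu_\vartheta(B)\,d\vartheta=|B|$ for Borel sets
$B$.
\end{itemize}

Fact (C) is needed only for the essential support.
Section~\ref{S:2} extracts the consequences of (B).
Sections~\ref{S:3} and~\ref{S:4} prove the two bounds in \eqref{E:two},
and Section~\ref{S:5} combines them. The hypothesis of
Theorem~\ref{T:disc} or~\ref{T:cont} is in force throughout.

\section{Estimates for the Threshold Solutions}\label{S:2}

Let $u$ and $v$ be the Dirichlet solutions for the potentials $V$ and
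$-V$, taken at energy $2$ in the discrete case and at energy $0$ in the
continuum. By (B), there is an integer $a\ge1$ such that each is
non-zero and of one sign on $[a,\infty)$. We work only on this
half-line, so finitely many bound states cause no extra difficulty.

In the continuum, define $S$ and $W$ by $u'/u=S+W$ and $v'/v=S-W$.
Adding and subtracting the equations $u''/u=V$ and $v''/v=-V$ gives
\begin{equation}\label{E:ricc}
S'=-S^2-W^2,\qquad V=W'+2SW.
\end{equation}
(In the notation of \cite{dk}, $S=-\Gamma_{\rm o}$ and
$W=\Gamma_{\rm e}$.)

In the discrete case, define $S_n$ and $W_n$ for $n\ge a$ by
\[
r_n:=\frac{u(n+1)}{u(n)}=1+S_n-W_n,\qquad
s_n:=\frac{v(n+1)}{v(n)}=1+S_n+W_n .
\]
Both ratios are positive, so $|W_n|<1+S_n$. Adding and subtracting the
equations $r_{n+1}+1/r_n=2-V(n+1)$ and $s_{n+1}+1/s_n=2+V(n+1)$ gives
\begin{equation}\label{E:ricd}
S_{n+1}=1-\frac{1+S_n}{(1+S_n)^2-W_n^2},\qquad
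V(n+1)=W_{n+1}-\frac{W_n}{r_ns_n}.
\end{equation}
We identify these sequences with step functions, so that
$W(x)=W_{\lfloor x\rfloor}$ and $S(x)=S_{\lfloor x\rfloor}$. In both
settings we put
\[
q=S^2+W^2 .
\]

\begin{lemma}\label{L:ric}
For $x\ge a$ we have $S(x)\ge0$ and
\begin{gather}
\int_x^\infty q(t)\,dt\lesssim\frac1x, \label{E:tail}\\
\int_a^x tW(t)^2\,dt\le\tfrac14\log x+C,\qquad
\int_a^x|W(t)|\,dt\le\tfrac12\log x+C. \label{E:log}
\end{gather}
\end{lemma}

\begin{proof}
The second bound in \eqref{E:log} follows from the first, since
$|W|\le tW^2+1/(4t)$.

In the continuum, $S$ is non-increasing and $(1/S)'\ge1$ wherever
$S\ne0$. If $S$ were negative somewhere, $1/S$ would reach zero in
finite time. Hence $S\ge0$, and then $S(x)\le1/(x-a)$. Since $q=-S'$,
this proves \eqref{E:tail}. Moreover,
\[
\int_a^x tW^2\,dt=\int_a^x(-tS'-tS^2)\,dt
\le aS(a)+\int_a^x(S-tS^2)\,dt,
\]
and $S-tS^2\le1/(4t)$.

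In the discrete case, \eqref{E:ricd} and the inequality
$(A-B)^{-1}\ge A^{-1}+BA^{-2}$, valid for $0\le B<A$, give
\begin{equation}\label{E:drop}
S_n-S_{n+1}\ge\frac{S_n^2}{1+S_n}+\frac{W_n^2}{(1+S_n)^3}.
\end{equation}
If some $S_m$ were negative, every later step would lower $S_n$ by at
least $S_m^2$, contradicting $S_n>-1$. Hence $S_n\ge0$. As
$S_{n+1}\le S_n/(1+S_n)$, induction gives $S_n\le1/(n-a)$ for $n>a$.
Now \eqref{E:drop} yields $q_n\le(1+C/n)(S_n-S_{n+1})$. This proves
\eqref{E:tail}, and summation by parts gives
\[
\sum_{n=a}^N nW_n^2\le\sum_{n=a}^N\bigl[(n+C)(S_n-S_{n+1})-nS_n^2\bigr]
\le C'+\sum_{n=a}^N(S_n-nS_n^2).
\]
The last sum is at most $\sum_{n=a}^N1/(4n)$. Since
$\sum W_n^2<\infty$, \eqref{E:log} follows.
\end{proof}

In the discrete case, \eqref{E:tail} shows that $S_n$ and $W_n$ tend to
zero. Thus $1/(r_ns_n)=1+O(S_n+W_n^2)$, and \eqref{E:ricd} becomes
\begin{equation}\label{E:Vd}
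V(n+1)=W_{n+1}-W_n+O(q_n).
\end{equation}

\begin{coro}\label{C:edge}
Neither $2$ nor $-2$ is an eigenvalue of $h_V$. Zero is not an
eigenvalue of $H_V$ or of $H_{-V}$.
\end{coro}

\begin{proof}
In the continuum, $(\log|u|)'=S+W\ge-|W|$. In the discrete case,
$\log r_n\ge-|W_n|-Cq_n$. Either way, Lemma~\ref{L:ric} gives
$u(x)^2\gtrsim1/x$, so $u$ is not square integrable (summable). The same
applies to $v$.
\end{proof}

\section{The Amplitude of a Solution: A Lower Bound}\label{S:3}

In this section we bring the two eigenvalue equations into a common
form. From then on a single argument covers both.

Write $E=k^2$ with $k\in(0,\infty)$ in the continuum, and $E=2\cos k$
with $k\in(0,\pi)$ in the discrete case. Fix a non-degenerate compact
interval $I$ in this range of $k$. Fix also the parameter $\vartheta$,
and let $\psi$ be the corresponding solution. Constants may depend on
$V$, $I$, and $\vartheta$, but on nothing else. Put
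\[
\tau(x)=x\quad\text{(continuum)},\qquad
\tau(x)=\lfloor x\rfloor\quad\text{(discrete)}.
\]
By direct integration, or by summing a geometric series,
\begin{equation}\label{E:osc}
\sup_{x<y}\Bigl|\int_x^y e^{i\xi\tau(t)}\,dt\Bigr|\le
\begin{cases}2/|\xi|&\text{(continuum)},\\
2+1/|\sin(\xi/2)|&\text{(discrete)}.\end{cases}
\end{equation}

We use complex Pr\"ufer variables in which $W$ is built into the
derivative, as is customary for distributional potentials (see, e.g.,
\cite{lsw}). In the continuum, let
\[
Z(x,k)=e^{-ikx}P(x),\qquad P=\psi'+(ik-W)\psi .
\]
In the discrete case, let
\[
Z(n,k)=e^{-ikn}P_n,\qquad P_n=\psi(n+1)+(W_n-e^{-ik})\psi(n),
\]
and interpolate $Z$ linearly between consecutive integers. Note that
\begin{equation}\label{E:im}
\Im P(x)=k\,\psi(x),\qquad \Im P_n=\sin k\;\psi(n).
\end{equation}
In particular $P$ never vanishes, and $|P_n|$ is comparable to
$|\psi(n)|+|\psi(n+1)|$. We often suppress $k$ from the notation.

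\begin{lemma}\label{L:Z}
After increasing $a$ if necessary, $Z$ is continuous and non-vanishing
on $[a,\infty)\times I$, is locally absolutely continuous in $x$, and
obeys
\begin{equation}\label{E:Z}
Z'(x)=\lambda\,W(x)\,e^{-2ik\tau(x)}\,\overline{Z(x)}
+O\bigl(q(x)|Z(x)|\bigr).
\end{equation}
Here $\lambda=-1$ in the continuum and $\lambda=e^{-ik}$ in the discrete
case.
\end{lemma}

\begin{proof}
In the continuum, $\psi''=(V-k^2)\psi$ and \eqref{E:ricc} give
\[
P'=(2SW-k^2)\psi+(ik-W)\psi'=ikP-W\overline P+(2SW-W^2)\psi .
\]
By \eqref{E:im}, the last term is $O(q|P|)$. This is \eqref{E:Z}.

In the discrete case, the eigenvalue equation and \eqref{E:Vd} give
\begin{align*}
P_{n+1}&=\bigl(e^{ik}+W_n+O(q_n)\bigr)\psi(n+1)-\psi(n)\\
&=e^{ik}P_n+W_n\overline{P_n}-W_n^2\psi(n)+O(q_n)\psi(n+1).
\end{align*}
Hence, for $n<x<n+1$,
\[
Z'(x)=Z(n+1)-Z(n)=e^{-ik}W_ne^{-2ikn}\overline{Z(n)}
+O\bigl(q_n|Z(n)|\bigr).
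\]
In particular $|Z(x)-Z(n)|\lesssim(|W_n|+q_n)|Z(n)|$, and the left side
is at most $\frac12|Z(n)|$ once $n$ is large. Then $Z(x)\neq0$, and
replacing $Z(n)$ by $Z(x)$ on the right of the last display costs only
$O(q_n|Z(x)|)$.
\end{proof}

Put $\beta=|W|+q$, so that $|Z'|\lesssim\beta|Z|$. By \eqref{E:tail} and
the Cauchy--Schwarz inequality,
\begin{equation}\label{E:beta}
\int_a^\infty\frac{\beta(t)}t\,dt<\infty,\qquad
\int_N^{(1+\delta)N}\beta(t)\,dt\lesssim\sqrt\delta+\frac1N
\end{equation}
for $N\ge a$ and $0<\delta\le1$. Gronwall's inequality then shows that
$Z$ varies slowly:
\begin{equation}\label{E:slow}
|Z(t)-Z(N)|\lesssim\Bigl(\sqrt\delta+\frac1N\Bigr)|Z(N)|
\qquad\text{for }N\le t\le(1+\delta)N.
\end{equation}

The first bound in \eqref{E:two} is a form of
\cite[Propositions~5.2 and~7.4]{dk}.

\begin{prop}\label{P:lower}
For $x\ge a$ and $k\in I$ we have $|Z(x,k)|^2\gtrsim1/x$. In the
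continuum, and in the discrete case when $\pi/2\notin I$, we have
\[
|Z(x,k)|^2\gtrsim x^{-1/\sqrt2}.
\]
\end{prop}

\begin{proof}
Let $\omega=\lambda e^{-2ik\tau}\,\overline Z/Z$, which has modulus one.
By \eqref{E:Z},
\[
\bigl(\log|Z|^2\bigr)'=2W\Re\omega+O(q).
\]
Now $q$ is integrable and $|Z(a,k)|$ is bounded below on $I$, so the
first claim follows from \eqref{E:log}. For the second, we use
\[
2|W\Re\omega|\le\sqrt2\,tW^2+\frac{(\Re\omega)^2}{\sqrt2\,t}
=\sqrt2\,tW^2+\frac1{2\sqrt2\,t}+\frac{\Re(\omega^2)}{2\sqrt2\,t}.
\]
By \eqref{E:log}, the integral over $[a,x]$ of the first two terms on
the right is at most $2^{-1/2}\log x+C$. To treat the third, write
$\omega^2/t=e^{-4ik\tau}b(t)$ with $b=\lambda^2(\overline Z/Z)^2/t$.
Then $|b|\le1$, and $|b'|\lesssim t^{-2}+\beta/t$ is integrable by
\eqref{E:beta}. Our assumption on $I$ makes the bound \eqref{E:osc}
uniform for $\xi=-4k$, $k\in I$. Integration by parts therefore gives
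$\int_a^x\omega^2\,dt/t=O(1)$.
\end{proof}

\section{The Amplitude of a Solution: An Upper Bound}\label{S:4}

We now prove the second bound in \eqref{E:two}. Let $\mu$ denote
$\mu_\vartheta$, transferred to the variable $k$ and restricted to $I$.
For integers $N\ge a$ define
\[
d\sigma_N(k)=|Z(N,k)|^2\,d\mu(k).
\]
All we use about $\mu$ is the following consequence of (A) and
\eqref{E:im}: if $g\in L^2$ has compact support in $[a,\infty)$, then
\begin{equation}\label{E:bessel}
\int_I\Bigl|\int g(t)\,
\Im\bigl[e^{ik\tau(t)}Z(\tau(t),k)\bigr]\,dt\Bigr|^2d\mu(k)
\lesssim\int|g(t)|^2\,dt .
\end{equation}
(In the discrete case, apply (A) to the sequence
$n\mapsto\int_n^{n+1}g$.) We begin with intervals.

\begin{lemma}\label{L:int}
For all large $N$ and all intervals $\Delta\subseteq I$, we have
$\sigma_N(\Delta)\lesssim|\Delta|+1/N$.
\end{lemma}

\begin{proof}
By subdividing, we may assume $|\Delta|\le1/N$. Using \eqref{E:slow},
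fix $\delta\in(0,\frac1{10}]$ so that, for all large $N$ and all
$k\in I$,
\[
|Z(t)-Z(N)|\le\tfrac1{10}|Z(N)|\qquad\text{on }J=[N,N+L],\quad L=\delta N .
\]
Pick $k_0\in\Delta$ and take $g=e^{-ik_0\tau}\chi_J$ in
\eqref{E:bessel}. The inner integral $G(k)$ obeys
\[
2iG(k)=\int_J e^{i(k-k_0)\tau}Z(\tau)\,dt
-\int_J e^{-i(k+k_0)\tau}\,\overline{Z(\tau)}\,dt .
\]
Replacing $Z(\tau)$ by $Z(N)$ in both integrals costs at most
$\frac15L|Z(N)|$. For $k\in\Delta$, the phase $(k-k_0)\tau$ varies by at
most $\frac1{10}$ on $J$, so the first integral then has modulus at
least $\frac9{10}L|Z(N)|$. The second is $O(|Z(N)|)$ by \eqref{E:osc},
because $k+k_0$ lies in a fixed compact subset of $(0,\infty)$,
respectively $(0,2\pi)$.

Thus $|G(k)|\ge\frac14L|Z(N,k)|$ on $\Delta$ when $N$ is large. As
$\int|g|^2=L$, \eqref{E:bessel} gives $L^2\sigma_N(\Delta)\lesssim L$.
\end{proof}

The next lemma allows us to pass from one scale to the next.

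\begin{lemma}\label{L:step}
For all large $N$, we have
$\|Z(2N,\cdot)-Z(N,\cdot)\|_{L^2(d\mu)}\lesssim N^{-1/2}$.
\end{lemma}

\begin{proof}
Divide $I$ into intervals $\Delta$ of length between $1/(2N)$ and $1/N$.
If $f\in C^1(I)$, then
$\sup_\Delta|f|\le|\Delta|^{-1}\int_\Delta|f|+\int_\Delta|f'|$. We
square this, apply the Cauchy--Schwarz inequality, multiply by
$\sigma_N(\Delta)\lesssim1/N$, and sum over $\Delta$. The result is
\begin{equation}\label{E:sieve}
\int_I|f|^2\,d\sigma_N\lesssim
\int_I\bigl(|f|^2+N^{-2}|f'|^2\bigr)\,dk .
\end{equation}
We use this for the functions
\[
f_y(k)=\int_y^{2N}W(t)\,e^{-2ik\tau(t)}\,dt,\qquad N\le y\le2N .
\]
In the continuum $f_y$ is a Fourier integral. In the discrete case it
equals $\sum_{N\le n<2N}c_ne^{-2ikn}$ with $|c_n|\le|W_n|$.
Differentiation in $k$ inserts a factor $-2i\tau$, of modulus at most
$4N$. Hence \eqref{E:sieve}, Plancherel's theorem, and \eqref{E:tail}
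give
\begin{equation}\label{E:f}
\int_I|f_y|^2\,d\sigma_N\lesssim\int_N^{2N}W(t)^2\,dt\lesssim\frac1N .
\end{equation}

By \eqref{E:slow}, $|Z(y)|\lesssim|Z(N)|$ on $[N,2N]$. Since
$\partial_yf_y=-W(y)e^{-2ik\tau(y)}$ and $f_{2N}=0$, integrating
\eqref{E:Z} by parts and using \eqref{E:tail} gives
\[
Z(2N)-Z(N)=\lambda f_N\,\overline{Z(N)}
+\lambda\int_N^{2N}f_y\,\overline{Z'(y)}\,dy
+O\bigl(|Z(N)|/N\bigr).
\]
Consequently,
\[
|Z(2N)-Z(N)|\lesssim
|Z(N)|\Bigl(|f_N|+\int_N^{2N}\beta(y)|f_y|\,dy+\frac1N\Bigr).
\]
Take $L^2(d\mu)$ norms and apply Minkowski's inequality. The lemma
follows from \eqref{E:f}, because $\int_N^{2N}\beta\lesssim1$ by
\eqref{E:beta} and $\sigma_N(I)\lesssim1$ by Lemma~\ref{L:int}.
\end{proof}

Together, these lemmas show that the bound for intervals holds for
arbitrary sets.

\begin{prop}\label{P:upper}
For all large $N$ and all Borel sets $B\subseteq I$,
\[
\int_B|Z(N,k)|^2\,d\mu(k)\lesssim|B|+\frac1N .
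\]
\end{prop}

\begin{proof}
First let $B$ be a disjoint union of $m$ intervals, and let $M=2^jN$. By
the triangle inequality in $L^2(B,d\mu)$ and the two lemmas,
\begin{align*}
\sigma_N(B)^{1/2}&\le\sigma_M(B)^{1/2}
+\sum_{l=0}^{j-1}\bigl\|Z(2^{l+1}N,\cdot)-Z(2^lN,\cdot)\bigr\|_{L^2(d\mu)}\\
&\lesssim\Bigl(|B|+\frac mM\Bigr)^{1/2}+N^{-1/2}.
\end{align*}
Letting $j\to\infty$ gives the claim with a constant independent of $m$.
It extends to relatively open subsets of $I$ by monotone convergence,
and then to Borel sets by outer regularity of Lebesgue measure.
\end{proof}

\section{Absence of Singular Spectrum}\label{S:5}

It remains to put the two bounds together. Recall that both hold for
every value of $\vartheta$.

\begin{proof}[Proof of Theorem~\ref{T:quant}]
We prove the estimate for each $\mu=\mu_\vartheta$. The set $K$ is
covered by the images of finitely many intervals $I$, which in the
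discrete case avoid $\pi/2$. On each of them $k\mapsto E$ is
bi-Lipschitz, so it suffices to work in the variable $k$ with
$B\subseteq I$. By Propositions~\ref{P:lower} and~\ref{P:upper}, there
is an integer $N_0$ such that
\[
\mu(B)\lesssim N^{1/\sqrt2}\int_B|Z(N,k)|^2\,d\mu(k)
\lesssim N^{1/\sqrt2}\Bigl(|B|+\frac1N\Bigr)
\qquad\text{for all }N\ge N_0 .
\]
If $|B|=0$, let $N\to\infty$. Otherwise take
$N=N_0+\lceil1/|B|\rceil$, which is comparable to $1/|B|$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:disc} and~\ref{T:cont}]
Let $U=(-2,2)$ in the discrete case and $U=(0,\infty)$ in the continuum.
We have just seen that every $\mu_\vartheta$ is absolutely continuous on
$U\setminus\{0\}$. In the discrete case, the first bound of
Proposition~\ref{P:lower} at $k=\pi/2$ gives
$|\psi(n)|^2+|\psi(n+1)|^2\gtrsim1/n$, so $E=0$ is not an eigenvalue.
Thus every $\mu_\vartheta$ is absolutely continuous on $U$. By
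Corollary~\ref{C:edge}, $\mu_0$ has no atom at an endpoint of $U$, and
so it is absolutely continuous on $\overline U$.

Conversely, suppose $B\subseteq U$ and $\mu_0(B)=0$. No $\mu_\vartheta$
has a singular part on $U$, so (C) gives first $\mu_\vartheta(B)=0$ for
all $\vartheta$, and then $|B|=0$. Hence $\mu_0$ and Lebesgue measure
have the same null sets in $\overline U$. In particular, the spectrum
contains $\overline U$. Finally, the hypothesis of Theorem~\ref{T:cont}
is symmetric in $V$ and $-V$, so the conclusions also hold for $H_{-V}$.
\end{proof}

\end{document}
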